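\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\CAT}{CAT}

\begin{document}

\title{A short proof of the rate of convergence for the ``Lion-Man'' game under uniform betweenness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kohlenbach, L\'opez-Acedo and Nicolae proved, with an explicit rate of convergence, that the lion wins the discrete Lion-Man game in every bounded metric space with the uniform betweenness property. We give a short direct proof under the same hypotheses and with no loss in the rate. A telescoping sum singles out one round in any $N$ consecutive ones, and one application of the betweenness property shows that the man loses a fixed distance in that round. As a supplement, we reduce the number of iterations of the modulus in the rate from $N$ to $O(\log N)$. \\

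\noindent {\em MSC: 91A24, 49N75 (primary), 53C23 (secondary)} \\

\noindent {\em Keywords}: Lion and man game, uniform betweenness, rate of convergence.
\end{abstract}

\section{Introduction}

Can a lion catch a man who runs exactly as fast as he does, if neither may leave a circular arena? This question of R. Rado, recorded in \cite{Li86}, is at the origin of a large family of pursuit-evasion games. The one considered here is played in discrete time in a metric space. In each round the lion advances a distance $D$ straight towards the man, stopping if he reaches him, and the man then moves a distance at most $D$. If $L_n$ and $M_n$ are the positions after $n$ rounds, the lion is said to win when $d(L_{n+1},M_n)\to 0$.

Alexander, Bishop and Ghrist \cite{ABG10} proved that the lion wins in compact $\CAT(0)$ domains. Yufereva \cite{Yuf19} and L\'opez-Acedo, Nicolae and Pi\k{a}tek \cite{LNP19} replaced the curvature bound by a betweenness property, which says that two overlapping segments fit together into one. Their proofs pass to convergent subsequences and give no bound on the number of rounds. Kohlenbach, L\'opez-Acedo and Nicolae \cite{KLN21} then introduced a uniform version of this property. Their main theorem states that the lion wins in any bounded metric space which has it, at an explicit rate determined by $D$, a bound on the diameter and a modulus of uniform betweenness. It covers, for instance, bounded convex subsets of uniformly convex normed spaces.

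The purpose of this note is to give a simpler proof of that theorem. The proof in \cite{KLN21}, the only earlier one we know of, first finds a block of rounds on which $d(L_n,M_n)$ is almost constant. It then carries two estimates through the block by a simultaneous induction, checking six separation conditions at each step. We argue in the opposite direction and examine a single round. In a bounded space the lion cannot keep moving away from his starting point, so a telescoping sum produces a round in which he turns. Uniform betweenness, applied once, shows that this turn costs the man a fixed part of his lead. Apart from the definitions, only the triangle inequality is needed.

Section \ref{sec-rate} contains the complete proof. Section \ref{sec-fewer}, which is not needed for it, uses the same tools to improve the rate. In Section \ref{sec-comments} we indicate which ingredients come from earlier work.

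\section{The rate of convergence for the Lion-Man game}\label{sec-rate}

In this section we recall the uniform betweenness property, observe that half of its separation conditions come for free, and prove the main theorem.

\subsection{Uniform betweenness}

For points $x,y,z$ of a metric space $(X,d)$ we write
\[ [x,y,z]:=d(x,y)+d(y,z)-d(x,z). \]
This number is nonnegative, is symmetric in $x$ and $z$, and vanishes exactly when $y$ lies between $x$ and $z$.

\begin{de}[\cite{KLN21}]\label{def-UBW}
The space $X$ has the {\it uniform betweenness property} with {\it modulus} $\Theta:(0,\infty)^3\to(0,\infty)$ if, for all $\eps,a,b>0$ and all $x,y,z,w\in X$ whose six mutual distances lie in $[a,b]$,
\[ \max\{[x,y,z],[y,z,w]\}\le\Theta(\eps,a,b)\quad\Rightarrow\quad [x,z,w]\le\eps. \]
\end{de}

From now on $X$ is a bounded space with such a modulus, and $b>0$ satisfies $b\ge\diam(X)$. As in \cite{KLN21}, we abbreviate $\Theta(t):=\Theta(t,t,b)$ and assume that $\Theta(t)\le t$, which can be arranged by decreasing the modulus. The $k$-th iterate of this function is denoted by $\Theta^{(k)}$.

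\begin{lem}\label{lem-four}
Let $t>0$ and let $x,y,z,w\in X$ satisfy $d(x,y)\ge t$, $d(y,z)\ge 2t$ and $d(z,w)\ge t$. If $[x,y,z]$ and $[y,z,w]$ are at most $\Theta(t)$, then $[x,z,w]$ and $[x,y,w]$ are at most $t$.
\end{lem}
\begin{proof}
Since $\Theta(t)\le t$, we have
\[ d(x,z)\ge d(x,y)+d(y,z)-t\ge t,\qquad d(y,w)\ge d(y,z)+d(z,w)-t\ge t, \]
and therefore
\[ 2d(x,w)\ge \big(d(x,z)-d(z,w)\big)+\big(d(y,w)-d(x,y)\big)\ge 2d(y,z)-2t\ge 2t. \]
So all six distances lie in $[t,b]$, and Definition \ref{def-UBW} applies to $(x,y,z,w)$ and to $(w,z,y,x)$.
\end{proof}

\subsection{The main theorem}

A {\it Lion-Man game} with speed $D>0$ is a pair of sequences $(L_n)$, $(M_n)$ in $X$ such that, with $D_n:=d(L_n,M_n)$,
\[ [L_n,L_{n+1},M_n]=0,\qquad d(L_n,L_{n+1})=\min\{D,D_n\},\qquad d(M_n,M_{n+1})\le D \]
for all $n\ge 0$. These rules give
\begin{equation}\label{eq-mon}
d(L_{n+1},M_n)=\max\{0,D_n-D\},\qquad\text{hence}\qquad D_{n+1}\le\max\{D,D_n\}.
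\end{equation}
If $D_n\ge D$, then $d(L_n,L_{n+1})=D$ and $d(L_{n+1},M_n)=D_n-D$. Expanding the brackets, we obtain in this case, for any $p\in X$,
\begin{align}
[p,L_n,M_n]&=[p,L_n,L_{n+1}]+[p,L_{n+1},M_n],\label{eq-lion}\\
D_n-D_{n+1}&=[L_{n+1},M_n,M_{n+1}]+\big(D-d(M_n,M_{n+1})\big).\label{eq-man}
\end{align}
In each identity both terms on the right are nonnegative, so each is bounded by the left-hand side.

Fix $N\in\N$ with $b+1<ND$. The following is the main theorem of \cite{KLN21}. There it is stated for $n\ge N+N\lceil b/\Theta^{(N)}(\alpha)\rceil$; our proof does not need the first summand.

\begin{thm}\label{thm-main}
Let $\eps>0$ and $0<\alpha\le\min\{1/N,\eps/2,D/2\}$. In every Lion-Man game in $X$ with speed $D$,
\[ d(L_n,M_n)<D+\eps\qquad\text{for all }\ n\ge N\left\lceil\frac{b}{\Theta^{(N)}(\alpha)}\right\rceil. \]
\end{thm}

By \eqref{eq-mon}, this has the following consequence.

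\begin{co}
For the same values of $n$ we have $d(L_{n+1},M_n)<\eps$. In particular, the lion wins.
\end{co}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $t_k:=\Theta^{(N-k)}(\alpha)$, so that $t_0\le\dots\le t_N=\alpha$ and $t_k=\Theta(t_{k+1})$, and let $K:=\lceil b/t_0\rceil$. Suppose that $D_n\ge D+\eps$ for some $n\ge NK$. Reading \eqref{eq-mon} backwards from $n$, we get
\[ b\ge D_0\ge D_1\ge\dots\ge D_{NK}\ge D+2\alpha. \]
Divide these $NK$ rounds into $K$ blocks of length $N$. We show that each block contains a round $k$ with $D_k-D_{k+1}>t_0$, which gives the contradiction $D_0>Kt_0\ge b$. After a shift of the indices, it is enough to treat the block $0\le k<N$.

\smallskip
{\it Choice of the round.} Let $e_k:=[L_0,L_k,M_k]$. By \eqref{eq-lion} and telescoping,
\[ \sum_{k<N}e_k\ge\sum_{k<N}[L_0,L_k,L_{k+1}]=ND-d(L_0,L_N)>1\ge N\alpha. \]
Thus $e_j>\alpha\ge t_j$ for some $j<N$. As $e_0=0$, there is $k<j$ with
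\[ e_k\le t_k\qquad\text{and}\qquad e_{k+1}>t_{k+1}. \]

{\it The man's loss in this round.} Suppose that $D_k-D_{k+1}\le t_k$, and take $(x,y,z,w):=(L_0,L_{k+1},M_k,M_{k+1})$. Then $d(y,z)=D_k-D\ge2\alpha$, and
\begin{align*}
[x,y,z]&\le t_k, & d(x,y)&\ge d(x,L_k)+D-t_k\ge\alpha &&\text{by \eqref{eq-lion}},\\
[y,z,w]&\le t_k, & d(z,w)&\ge D-t_k\ge\alpha &&\text{by \eqref{eq-man}}.
\end{align*}
Lemma \ref{lem-four} with $t=t_{k+1}\le\alpha$ yields $e_{k+1}=[x,y,w]\le t_{k+1}$, contrary to the choice of $k$. Hence $D_k-D_{k+1}>t_k\ge t_0$.
\end{proof}

\begin{re}
The conditions $b+1<ND$ and $\alpha\le 1/N$ were used only through the inequality $N(D-\alpha)>b$, which may replace them.
\end{re}

\section{A rate with fewer iterations of the modulus}\label{sec-fewer}

The size of the bound in Theorem \ref{thm-main} is governed by the $N$-fold iteration of $\Theta$. Here we show that logarithmically many iterations are enough. The idea is to apply Lemma \ref{lem-four} to pairs of overlapping pieces of the lion's path that are both long. Let $F_1=F_2=1$ and $F_{q+2}=F_{q+1}+F_q$ be the Fibonacci numbers.

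\begin{thm}\label{thm-fib}
If $r\ge1$ and $F_{r+2}\ge N$, then Theorem \ref{thm-main} holds with $\Theta^{(r)}(\alpha)$ in place of $\Theta^{(N)}(\alpha)$.
\end{thm}
\begin{proof}
This time put $t_q:=\Theta^{(r-q)}(\alpha)$ for $0\le q\le r$. As in the first paragraph of the previous proof, it suffices to rule out a block with $D_0\ge\dots\ge D_N\ge D+2\alpha$ and $D_k-D_{k+1}\le t_0$ for all $k<N$. In such a block we prove, for $q=1,\dots,r$, the statement
\begin{itemize}
\item[$(P_q)$] $[L_i,L_j,L_l]\le t_q$ whenever $0\le i<j<l\le N$, one of $j-i$ and $l-j$ is at most $F_q$, and the other is at most $F_{q+1}$.
\end{itemize}
Every integer from $2$ to $F_{q+2}$ is a sum of two positive integers, one at most $F_q$ and the other at most $F_{q+1}$. So $(P_q)$ implies, by induction on $j-i$, that
\begin{equation}\label{eq-far}
d(L_i,L_j)\ge (j-i)(D-\alpha)+\alpha\ge2\alpha\qquad(0\le i<j\le N,\ j-i\le F_{q+2}).
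\end{equation}
For $q=r$ this gives $d(L_0,L_N)>N(D-\alpha)>b$, the desired contradiction.

To prove $(P_1)$, let $i\le N-2$. By \eqref{eq-man}, Lemma \ref{lem-four} applies to $(L_i,L_{i+1},M_i,M_{i+1})$ with $t=t_1$. Together with \eqref{eq-lion}, it gives
\[ [L_i,L_{i+1},L_{i+2}]\le[L_i,L_{i+1},M_{i+1}]\le t_1. \]

Now assume $(P_q)$ with $q<r$, and let $j-i\le F_{q+2}$ and $l-j\le F_{q+1}$; the other case is symmetric. If $j-i=1$, then $(P_q)$ already applies. Otherwise choose $h$ with $i<h<j$, $h-i\le F_{q+1}$ and $j-h\le F_q$. By $(P_q)$, both $[L_i,L_h,L_j]$ and $[L_h,L_j,L_l]$ are at most $t_q$. By \eqref{eq-far}, consecutive points of $(L_i,L_h,L_j,L_l)$ are at least $2\alpha$ apart. Lemma \ref{lem-four} gives $[L_i,L_j,L_l]\le t_{q+1}$, which proves $(P_{q+1})$.
\end{proof}

\begin{re}
We have $F_{r+2}\ge\varphi^r$, where $\varphi=(1+\sqrt5)/2$, so for $N\ge2$ one can take $r=\lceil\log_\varphi N\rceil$. If $\Theta(t)=ct^2$ on $(0,\alpha]$, then $\Theta^{(r)}(\alpha)=(c\alpha)^{2^r}/c$. The exponent of $1/\alpha$ in the rate then falls from $2^N$ to at most $2N^{1.45}$.
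\end{re}

\section{Comments on the relation to earlier proofs}\label{sec-comments}

The quadruple $(L_0,L_{k+1},M_k,M_{k+1})$ appears, for limit points, in the compactness argument of \cite{LNP19}. Its quantitative use, with blocks of $N$ rounds and the comparison of $e_k$ with $\Theta^{(N-k)}(\alpha)$, is due to \cite{KLN21}. The case $D_n=D_{n+1}$ of \eqref{eq-man} is used in \cite{LNP19} and in \cite{Yuf19}, where the idea is attributed to \cite{ABG10}. The proof of Theorem \ref{thm-fib} makes quantitative two facts that hold under the betweenness property: a lion who does not gain on the man moves along a geodesic \cite{Yuf19}, and local geodesics are geodesics \cite{LNP19}.

The proof of Theorem \ref{thm-main} dispenses with the following parts of the argument in \cite{KLN21}.
\begin{itemize}
\item No block on which $(D_n)$ is almost constant has to be found, since only one difference $D_k-D_{k+1}$ is examined in each block. This removes the quantitative monotone convergence principle taken from \cite{K08}, the truncated sequence and case distinction that prepare for it, and the two-sided bounds on $D_n$.
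\item The simultaneous induction is replaced by the choice of one round. The telescoping sum that makes this choice possible does not involve $\Theta$.
\item The six separation estimates, which in \cite{KLN21} draw on both inductive statements and the two-sided bounds, are not needed in that form. Lemma \ref{lem-four} reduces them to three. One is the assumption $D_k\ge D+2\alpha$, and the other two are the remaining terms of the identities \eqref{eq-lion} and \eqref{eq-man}.
\end{itemize}

\end{document}
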